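# Basis property and inverse problems for differential operators of arbitrary order with regular boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Birkhoff-regular two-point boundary conditions of every order according to the basis property of root functions. Two integers, found from the conditions by linear algebra, select one of three alternatives: there is a Riesz basis for all coefficients; there is no basis for any coefficients; the coefficients that give a basis form a dense set of the first category. The second alternative is impossible in order two and occurs in every even order $n\ge4$. In the third case we solve the inverse problem of prescribing the distances between close large eigenvalues.

&nbsp;

We study the eigenvalue problem for the equation
$$D^ny+\sum_{j=0}^{\nu}p_j(x)D^jy=\lambda y,\qquad 0<x<1,\quad D=-i\frac d{dx},\tag1$$
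under normalized two-point conditions
$$U_j(y)=\sum_{t=0}^{n_j}\bigl(\alpha_{jt}D^ty(0)+\beta_{jt}D^ty(1)\bigr)=0,\qquad j=1,\dots,n,\tag2$$
which are regular in the sense of Birkhoff [1, §4]. The coefficients $p=(p_0,\dots,p_\nu)$ are complex-valued and summable.

For odd $n$, regular conditions are strongly regular, and the root functions form a Riesz basis in $L_2(0,1)$ [2–4]. We therefore take $n$ even. We fix an even $\nu$ with $0\le\nu\le n-2$ and put $s=n-1-\nu$. The choice $\nu=n-2$, $s=1$ gives the general equation, and $\nu=0$ gives $D^ny+p_0y=\lambda y$.

We attach a $2\times2$ matrix to conditions (2). Let $\Omega_+=\{e^{2\pi ij/n}:0\le j<n/2\}$ and $\Omega_-=-\Omega_+$. For $\omega^n=1$ define the columns
$$A_\omega=\Bigl(\sum_t\alpha_{jt}\omega^t\rho^{t-n_j}\Bigr)_{j=1}^n,\qquad B_\omega=\Bigl(\sum_t\beta_{jt}\omega^t\rho^{t-n_j}\Bigr)_{j=1}^n .$$
Let $\Theta(\rho)$ be the matrix whose column with index $\omega$ is $A_\omega$ for $\omega\in\Omega_+$ and $B_\omega$ for $\omega\in\Omega_-$. Put $H=(B_1,A_{-1})$, $\Pi c=(c_1,c_{-1})^T$ for $c=(c_\omega)\in\mathbb C^n$, and
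$$S(\rho)=-\Pi\,\Theta^{-1}(\rho)H(\rho).\tag3$$
This is a scattering matrix. Indeed, substitute the functions
$$\xi_{-1}e^{-i\rho x}+\sum_{\omega\in\Omega_+}c_\omega e^{i\rho\omega x}\quad\text{and}\quad \xi_1e^{i\rho(x-1)}+\sum_{\omega\in\Omega_-}c_\omega e^{i\rho\omega(x-1)}\tag4$$
into the terms of (2) at $0$ and at $1$, respectively. The result is $\Theta c+H\xi=0$, where $\xi=(\xi_1,\xi_{-1})^T$, and so $\Pi c=S\xi$.

At $\rho=\infty$ the polynomial $\det(\Theta+zH\Pi)=\det\Theta\,\det(I-zS)$ is Birkhoff's quadratic polynomial. Hence regularity means that $\Theta(\infty)$ and $S(\infty)$ are invertible. Strong regularity means that, in addition, $S(\infty)$ has distinct eigenvalues.

The matrix $S$ is rational in $\rho$. Define $a,b\in\{0,1,\dots,\infty\}$ by
$$\bigl\|S-\tfrac12(\operatorname{tr}S)I\bigr\|\asymp|\rho|^{-a},\qquad \bigl|(\operatorname{tr}S)^2-4\det S\bigr|\asymp|\rho|^{-b}\qquad(\rho\to\infty),$$
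the value $\infty$ being assigned to a function that vanishes identically. Then $b\ge2a$, and $b=0$ exactly for strongly regular conditions. We distinguish four types of regular conditions:

1) $b=2a\le2s$;

2) $2a<b\le a+s$;

3) $a\le s$ and $b>a+s$;

4) $a>s$.

For $b>0$, Shkalikov [5] proved that the root functions form a Riesz basis with parentheses. An ordinary basis may fail to exist [3], [6], and its existence may be unstable under small changes of the coefficients [7]. Minkin [8, Problem 5.2] asked for necessary and sufficient conditions for an unconditional basis in this case. He also noted the absence of a classification for operators of higher order.

For $n=2$ the picture is due to Makin [9–11]. In the terminology of [10], conditions of type II belong to our type 1, those of types III and IV make up our type 3, and those of type I make up our type 4. Type 2 is empty. Accordingly, in order two either every potential gives a basis, or the potentials that do and those that do not are both dense [11]. For type 3, the density of the former is the main theorem of [10], proved there by means of the Gelfand–Levitan equation.

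Our aim is to obtain the classification for all $n$ (Theorem 3). For the general equation the answer is as follows.

- There is a Riesz basis for all coefficients if and only if $b=0$ or $(a,b)=(1,2)$.
- There is no basis for any coefficients if and only if $b=1$.
- In all other cases the coefficients that give a basis form a dense set of the first category.

Transformation operators are not used. We reduce the problem to a $2\times2$ system and solve an inverse problem by a fixed point argument. Such a reduction, and the use of high Fourier coefficients to control the distances between eigenvalues, are familiar for the Hill operator [12], [13]. The exponentials and the kernel in Lemma 1 are classical; see [1], [8].

From now until Lemma 5 we assume $b\ge1$. Then $S(\infty)$ has a double eigenvalue $z_0\ne0$. Choose $\rho_0$ with $e^{-i\rho_0}=z_0$, and put
$$\rho_k=\rho_0+2\pi k,\qquad \Gamma_k=\{\rho:|\rho-\rho_k|\le1\}.$$
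By Birkhoff's asymptotic formulas [1, §4], all but finitely many eigenvalues have the form $\rho^n$ with $\rho$ in one of the disks $\Gamma_k$, $k\ge1$.

Put $C_0=2S/\operatorname{tr}S-I$ and $d_0=-\det C_0$. Then $\operatorname{tr}C_0=0$, and on $\Gamma_k$
$$C_0=k^{-a}\bigl(N+O(1/k)\bigr),\qquad d_0=k^{-b}\bigl(d_*+O(1/k)\bigr),\tag5$$
with a constant matrix $N\neq0$ and a number $d_*\ne0$. If $a=\infty$ or $b=\infty$, the corresponding function is zero.

The coefficient $p_\nu$ will enter through the quantities
$$f_\pm(\rho)=\int_0^1p_\nu(x)e^{\pm i\rho(2x-1)}dx,\qquad F=\begin{pmatrix}0&f_-\\ f_+&0\end{pmatrix},$$
$$\varepsilon_k=\frac1k+\int_0^1|p_\nu(x)|\bigl(e^{-kx/n}+e^{-k(1-x)/n}\bigr)dx,\qquad \mu_k=\varepsilon_k+\max_{\Gamma_k}\bigl(|f_+|+|f_-|\bigr).$$
By the Riemann–Lebesgue lemma, $\mu_k\to0$. If $p_\nu\in C^1[0,1]$, then $\mu_k=O(1/k)$. Moreover,
$$\|(\mu_k)\|_{\ell_2}\le c\,(1+\|p_\nu\|_{L_2}).\tag6$$
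For $f_\pm$, this follows from the mean value inequality in the disjoint disks $|\rho-\rho_k|\le2$ and Plancherel's theorem. For $\varepsilon_k$, it follows from the boundedness of the Laplace transform in $L_2(0,\infty)$ and monotonicity in $k$.

We write $\varkappa=1/(in(2\pi)^s)$, and $c$ denotes various positive constants. In Lemmas 1 and 2 and in the $O$-terms of Theorem 1, the constants and the threshold for $k$ depend only on conditions (2) and on a bound for the $L_1$-norms of the coefficients.

**Lemma 1.** *For large $k$ there are a scalar $\varphi$, a $2\times2$ matrix $Z$ with zero trace and a linear map $E:\mathbb C^2\to L_2(0,1)$, holomorphic in $\rho\in\Gamma_k$ and in $p$, with the following properties. Put $T=\varphi(I+C_0)(I+Z)$. The algebraic multiplicity of the eigenvalue $\rho^n$ equals the order of $\rho$ as a zero of $\det(e^{-i\rho}I-T)$. The eigenfunctions are the functions $Ev$, where $Tv=e^{-i\rho}v$ and $v\ne0$. Finally,*
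$$\varphi=z_0+O(1/k),\qquad Z=\varkappa k^{-s}\bigl(F+O(\varepsilon_k)\bigr),\qquad\|Ev\|_{L_2}\asymp|v|\quad(v\in\mathbb C^2).\tag7$$

Proof. Let $e_\omega(x)=e^{i\rho\omega x}$ for $\omega\in\Omega_+$ and $e_\omega(x)=e^{i\rho\omega(x-1)}$ for $\omega\in\Omega_-$. For $\rho\in\Gamma_k$ these functions are bounded on $[0,1]$. For nonreal $\omega$,
$$|e_\omega(x)|\le e^{-kx/n}+e^{-k(1-x)/n}.\tag8$$
The function
$$g(x)=\pm\frac{i}{n\rho^{n-1}}\sum_{\omega\in\Omega_\pm}\omega e^{i\rho\omega x},\qquad\pm x>0,$$
is a fundamental solution for $D^n-\rho^n$. Put $Gf(x)=\int_0^1g(x-t)f(t)\,dt$, and equip $C^{n-1}[0,1]$ with the norm $\max_{j<n}k^{-j}\|D^jy\|_\infty$. In this norm $\|Gf\|\le ck^{1-n}\|f\|_{L_1}$. Therefore the operator $\mathcal Ky=-G\sum_jp_jD^jy$ has norm $O(k^{-s})$.

A function $y$ solves (1) with $\lambda=\rho^n$ if and only if $y-\mathcal Ky$ solves the equation with $p=0$. Hence the functions
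$$y_\omega=(I-\mathcal K)^{-1}e_\omega=e_\omega-(\rho\omega)^\nu G(p_\nu e_\omega)+O(k^{-s-1})\tag9$$
form a fundamental system of solutions, holomorphic in $\rho$ and $p$.

The map $U(y)=(\rho^{-n_j}U_j(y))_{j=1}^n$ is uniformly bounded in the chosen norm. The matrix with columns $U(e_\omega)$ is $\Theta+e^{i\rho}H\Pi+O(e^{-k/n})$. Also,
$$U(Gf)=\frac i{n\rho^{n-1}}\Bigl(\sum_{\omega'\in\Omega_+}\omega'B_{\omega'}\int_0^1e_{-\omega'}f\,dt-\sum_{\omega'\in\Omega_-}\omega'A_{\omega'}\int_0^1e_{-\omega'}f\,dt\Bigr).$$
Take $f=p_\nu e_\omega$. By (8), the integrals in which $\omega$ or $\omega'$ is nonreal are $O(\varepsilon_k)$. The other four, with row index $\omega'=1,-1$ and column index $\omega=1,-1$, form the matrix $e^{i\rho}(\langle p_\nu\rangle I+F)$, where $\langle p_\nu\rangle=\int_0^1p_\nu\,dx$. Since $\nu$ is even, the matrix $\mathcal U$ with columns $U(y_\omega)$ is
$$\mathcal U=\Theta+e^{i\rho}H(I+V)\Pi+O(k^{-s}\varepsilon_k),\qquad V=\frac{\langle p_\nu\rangle I+F}{in\rho^s}.$$
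The eigenvalues, with their algebraic multiplicities, are given by the zeros of $\det\mathcal U$ [1, §2].

Split a vector $(c_\omega)\in\mathbb C^n$ into $v=(c_1,c_{-1})^T$ and its remaining components. In this decomposition,
$$\Theta^{-1}\mathcal U=\begin{pmatrix}I-e^{i\rho}S(I+V)+O(k^{-s}\varepsilon_k)&O(k^{-s}\varepsilon_k)\\ O(1)&I+O(k^{-s}\varepsilon_k)\end{pmatrix}.$$
The lower block row determines the remaining components as bounded linear functions of $v$. Let $Ev=\sum c_\omega y_\omega$ be the resulting solution.

Since $S^{-1}$ is bounded, the Schur complement of the lower right block can be written as $I-e^{i\rho}S(I+V_1)$, where $V_1=V+O(k^{-s}\varepsilon_k)$. Define $Z$ and $\varphi$ by
$$I+V_1=(1+\tfrac12\operatorname{tr}V_1)(I+Z),\qquad\varphi=\tfrac12(\operatorname{tr}S)(1+\tfrac12\operatorname{tr}V_1).$$
Then the Schur complement is $I-e^{i\rho}T$, and the first two relations in (7) hold.

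By (8) and (9), $Ev$ differs in $L_2$ from $c_1e_1+c_{-1}e_{-1}$ by $O(k^{-1/2}|v|)$. The functions $e_{\pm1}$ have norms $\asymp1$, and their inner product is $O(1/k)$. This gives the last relation in (7). Lemma 1 is proved.

Put $\tau=\frac12\operatorname{tr}(C_0Z)$, so that $\tau=O(1/k)$. As $C_0$ and $Z$ have zero trace, $C_0Z+ZC_0=2\tau I$. Hence
$$T=\varphi(1+\tau)(I+C),\qquad C=\frac{C_0+Z+\frac12(C_0Z-ZC_0)}{1+\tau},\qquad\operatorname{tr}C=0.\tag{10}$$
Let $d=-\det C$. Taking determinants gives $(1+\tau)^2(1-d)=(1-d_0)(1+\det Z)$, and so
$$(1+\tau)^2d=d_0+\operatorname{tr}(C_0Z)+O(\|Z\|^2).\tag{11}$$
In particular, $d=O(1/k)$ and $C=C_0(\infty)+O(1/k)$ on $\Gamma_k$. In terms of the function
$$u(\rho)=\frac{e^{-i\rho}}{\varphi(1+\tau)}-1=e^{-i(\rho-\rho_k)}-1+O(1/k),$$
the eigenvalue problem becomes $Cv=uv$. Its characteristic equation is $u^2=d$.

**Lemma 2.** *For large $k$ the equation $u^2=d$ has exactly two roots $\rho_{k,1},\rho_{k,2}$ in $\Gamma_k$, counted with multiplicity, and $\rho_{k,j}=\rho_k+O(k^{-1/2})$. Put $\gamma_k=\rho_{k,1}-\rho_{k,2}$. Then $\gamma_k^2$ is holomorphic in $p$, and*
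$$\gamma_k^2=-4d(\rho_k)+O\bigl(k^{-1/2}\max_{\Gamma_k}|d|\bigr).\tag{12}$$

Proof. The first assertion follows from Rouché's theorem and the bound $d=O(1/k)$. A symmetric polynomial in the two roots is holomorphic in $p$ by the argument principle.

Let $\delta=\max_{\Gamma_k}|d|$ and $u_j=u(\rho_{k,j})$. The function $u$ maps a part of the disk $|\rho-\rho_k|<1/2$ conformally onto a neighbourhood of the disk $|u|\le1/4$. Taking $u$ as the variable, we have
$$u_1^l+u_2^l=-\frac l{2\pi i}\oint_{|u|=1/4}u^{l-1}\log\Bigl(1-\frac d{u^2}\Bigr)du,\qquad l=1,2.$$
The logarithm equals $-d/u^2+O(\delta^2)$. Therefore $u_1+u_2=O(\delta)$ and $u_1^2+u_2^2=2d|_{u=0}+O(\delta^2)$, whence
$$(u_1-u_2)^2=4d|_{u=0}+O(\delta^2).$$
The zero of $u$ is $\rho_k+O(1/k)$, so Cauchy's inequality gives $d|_{u=0}=d(\rho_k)+O(\delta/k)$. Finally,
$$u_1-u_2=-i\gamma_k\bigl(1+O(k^{-1/2})\bigr).\tag{13}$$
Since $\delta=O(1/k)$, these relations give (12). Lemma 2 is proved.

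We can now state the restrictions that the numbers $\gamma_k$ must satisfy.

**Theorem 1.** *For conditions of type 1 or 2,*
$$\gamma_k^2=k^{-b}\bigl(-4d_*+o(1)\bigr).\tag{14}$$
*For conditions of type 3,*
$$k^{a+s}\gamma_k^2=-4\varkappa\bigl(N_{12}f_+(\rho_k)+N_{21}f_-(\rho_k)\bigr)+O(\varepsilon_k+\mu_k^2+k^{-1/2}\mu_k).\tag{15}$$
*For conditions of type 4,*
$$k^{2s}\gamma_k^2=-4\varkappa^2f_+(\rho_k)f_-(\rho_k)+O(\varepsilon_k\mu_k+k^{-1/2}\mu_k^2).\tag{16}$$
*In particular, if $p_\nu\in L_2(0,1)$, then $(k^{a+s}\gamma_k^2)\in\ell_2$ for type 3, and $(k^s\gamma_k)\in\ell_2$ for type 4.*

Proof. By (7), $Z=O(k^{-s}\mu_k)$. For types 1, 2 and 3 we have $a\le s$. Thus (5), (7) and (11) give, on $\Gamma_k$,
$$(1+\tau)^2d=d_0+k^{-a-s}\bigl(\varkappa\operatorname{tr}(NF)+O(\varepsilon_k+\mu_k^2)\bigr).$$
If $b\le a+s$, this implies $d=k^{-b}(d_*+o(1))$, and (12) gives (14). If $b>a+s$, then $d_0=O(k^{-a-s-1})$ and $d=O(k^{-a-s}\mu_k)$, and (12) gives (15). For later use, note that (10) implies
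$$\|C\|\asymp k^{-a}\quad\text{on }\Gamma_k\qquad\text{(types 1, 2, 3)}.\tag{17}$$

For type 4 we have $C_0=O(k^{-s-1})$, so
$$C=\varkappa k^{-s}\bigl(F+O(\varepsilon_k)\bigr).\tag{18}$$
Hence $d=\varkappa^2k^{-2s}(f_+f_-+O(\varepsilon_k\mu_k))$, and (12) gives (16). The last assertion follows from (6). Theorem 1 is proved.

For types 3 and 4 there are no other asymptotic restrictions. Every admissible sequence can be attained by a small change of a single coefficient on a part of the interval.

**Theorem 2.** *Let conditions (2) be of type 3 or 4. Let $1<\sigma\le2$ and $r=\sigma/(\sigma-1)$, and let $J\subset(0,1)$ be an open interval of length greater than $1/2$. Suppose that $(\mu_k)\in\ell_\sigma$; for $\sigma=2$ this holds whenever $p_\nu\in L_2(0,1)$. Let $\gamma_k^*$ be complex numbers such that $(t_k)\in\ell_\sigma$, where*
$$t_k=k^{a+s}(\gamma_k^*)^2\quad\text{for type 3},\qquad t_k=k^s\gamma_k^*\quad\text{for type 4}.$$
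*Then for every $\epsilon>0$ there is a function $w$, vanishing outside $J$, with $\|w\|_{L_r}<\epsilon$ and the following property. After $p_\nu$ is replaced by $p_\nu+w$, for all large $k$ we have*
$$\gamma_k^2=(\gamma_k^*)^2,\qquad\|C(\rho_{k,1})\|\ge ck^{-s-1}.\tag{19}$$

Proof. Put $h_k=\sum_{l\ge1}(\mu_l+|t_l|)(1+|k-l|)^{-2}$. Then
$$(h_k)\in\ell_\sigma,\qquad h_k\ge\mu_k+|t_k|\ge1/k,\qquad h_l\le(1+|k-l|)^2h_k.\tag{20}$$

Choose $\chi\in C_0^\infty(J)$ with $\sum_{j\in\mathbb Z}\chi(x+j/2)=2$. This is possible because $|J|>1/2$. The function $\hat\chi(z)=\int\chi(x)e^{iz(2x-1)}dx$ is $O((1+|z|)^{-4})$ in every horizontal strip, and $\hat\chi(2\pi j)=\delta_{j0}$ for $j\in\mathbb Z$.

We seek $w$ in the form
$$w(x)=\chi(x)\sum_{l>K}\bigl(w_l^+e^{-i\rho_l(2x-1)}+w_l^-e^{i\rho_l(2x-1)}\bigr),\qquad|w_l^\pm|\le Rh_l.\tag{21}$$
The number $R\ge1$ will be fixed later. After it, we choose $K$ so large that
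$$K\ge R^2,\qquad R^2h_k\le1\quad(k>K),\qquad\|w\|_{L_r}<\min(\epsilon,1),$$
and so that Theorem 1 applies for $k>K$. The bound for $w$ can be achieved because the Hausdorff–Young inequality gives $\|w\|_{L_r}\le cR\|(h_l)_{l>K}\|_{\ell_\sigma}$. The constants in the estimates below do not depend on $R$ or $K$.

Mark with a tilde the quantities that belong to $p_\nu+w$. We have
$$\tilde f_\pm(\rho)=f_\pm(\rho)+\sum_{l>K}\Bigl(w_l^\pm\hat\chi\bigl(\pm(\rho-\rho_l)\bigr)+w_l^\mp\hat\chi\bigl(\pm(\rho+\rho_l)\bigr)\Bigr).$$
Let $\rho\in\Gamma_k$, $k>K$. By (20), the first terms of this series contribute $O(Rh_k)$, and at $\rho=\rho_k$ their sum is exactly $w_k^\pm$. The second terms contribute $O(Rh_k/k)=O(h_k)$. Since $\chi$ vanishes near $0$ and $1$, the difference $\tilde\varepsilon_k-\varepsilon_k$ is exponentially small. Thus
$$\tilde f_\pm(\rho_k)=w_k^\pm+O(h_k),\qquad\tilde\varepsilon_k=O(h_k),\qquad\tilde\mu_k=O(Rh_k).\tag{22}$$

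Let $X$ be the set of sequences $\zeta=(\zeta_k)_{k>K}$ with $|\zeta_k|\le Rh_k$. It is convex and compact in $\ell_2$. We consider the two types separately.

1) Type 3. Since $b>2a$, we have $\det N=0$. Also $\operatorname{tr}N=0$ and $N\ne0$, so $N$ is not diagonal. Assume that $N_{12}\ne0$; otherwise interchange $w^+$ and $w^-$. Put
$$w_k^+=\zeta_k,\qquad w_k^-=0,\qquad q_k=-4\varkappa N_{12}k^{-a-s}.$$
By (15) and (22),
$$\tilde\gamma_k^2/q_k=\zeta_k+O(h_k+R^2h_k^2+Rk^{-1/2}h_k)=\zeta_k+O(h_k).$$

2) Type 4. Put
$$w_k^+=\zeta_k,\qquad w_k^-=Rh_k,\qquad q_k=-4\varkappa^2Rh_kk^{-2s}.$$
By (16) and (22),
$$\tilde\gamma_k^2/q_k=\frac{(\zeta_k+O(h_k))(Rh_k+O(h_k))}{Rh_k}+O(h_k+Rk^{-1/2}h_k)=\zeta_k+O(h_k).$$

In both cases $(\gamma_k^*)^2/q_k=O(h_k)$. Hence the map
$$\Psi(\zeta)_k=\zeta_k-\frac{\tilde\gamma_k^2-(\gamma_k^*)^2}{q_k}$$
satisfies $|\Psi(\zeta)_k|\le c_1h_k$, with $c_1$ independent of $R$ and $K$. For $R\ge c_1$ it maps $X$ into itself. Its coordinates are continuous by Lemma 2 and are dominated by $c_1h_k$, so $\Psi$ is continuous in $\ell_2$. Schauder's theorem provides a fixed point. For this point, $\tilde\gamma_k^2=(\gamma_k^*)^2$ for all $k>K$.

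For type 3, the second relation in (19) follows from (17). For type 4, Lemma 2, Cauchy's inequality and (22) give
$$\tilde f_-(\tilde\rho_{k,1})=\tilde f_-(\rho_k)+O(k^{-1/2}\tilde\mu_k)=Rh_k+O(h_k).$$
If $R$ has been chosen large enough, then (18) yields $\|\tilde C(\tilde\rho_{k,1})\|\ge ck^{-s}h_k\ge ck^{-s-1}$. Theorem 2 is proved.

As in [10], we call the spectrum *asymptotically multiple* if $\gamma_k=0$ for all large $k$, and *asymptotically simple* if all large eigenvalues are simple. For $n=2$ and type 3, Makin [9] showed that a Riesz basis exists exactly when the spectrum is asymptotically multiple. In [10] he asked for a description of the corresponding potentials. The next statement describes the corresponding set of coefficients locally, in every order.

**Proposition 1.** *Let conditions (2) be of type 3, and let $p\in(L_2(0,1))^{\nu+1}$. For some $K$, the numbers $k^{a+s}\gamma_k^2$, $k>K$, define a holomorphic map $\Phi$ of a neighbourhood of $p$ into $\ell_2$, and $\Phi'(p)$ has a bounded right inverse. Thus these numbers are part of a holomorphic coordinate system near $p$. The spectrum is asymptotically multiple exactly where only finitely many of them are nonzero.*

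Proof. The map $\Phi$ is locally bounded by (6) and (15), and its coordinates are holomorphic. Hence it is holomorphic.

Assume again that $N_{12}\ne0$. For $\zeta\in\ell_2$, let $W\zeta$ be the perturbation of $p_\nu$ given by the series (21) with $w^+=\zeta$ and $w^-=0$. Then $\|W\zeta\|_{L_2}\le c\|\zeta\|$. This perturbation adds $\zeta_k$ to $f_+(\rho_k)$, and $O(k^{-3}\|\zeta\|)$ to $f_-(\rho_k)$ and to $\varepsilon_k$. It changes $(\mu_k)$ by $O(\|\zeta\|)$ in $\ell_2$, by the estimates that gave (6). For $\|\zeta\|\le\delta\le1$, formula (15) therefore gives
$$\|\Phi(p+W\zeta)+4\varkappa N_{12}\zeta\|\le c(\eta_K+\delta^2),\qquad\eta_K\to0\quad(K\to\infty).$$
By Cauchy's inequality, $\|\Phi'(p)W+4\varkappa N_{12}I\|\le c(\eta_K/\delta+\delta)$. Choose first $\delta$ and then $K$ so that this is less than $4|\varkappa N_{12}|$. Then $\Phi'(p)W$ is invertible, and the implicit function theorem completes the proof.

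We turn to the basis property. For periodic and antiperiodic problems of order two, criteria were found by Shkalikov and Veliev [14], Gesztesy and Tkachenko [15], and Djakov and Mityagin [16]. For second order problems of type 3, Nur and Veliev [17] gave explicit conditions that exclude a basis. The earlier results for $n>2$ known to us concern particular boundary conditions, chiefly periodic and antiperiodic ones; see, for example, [18].

As in [3], [6], the relevant quantity is the angle between two eigenfunctions. If $\gamma_k\ne0$, the eigenvalues $\rho_{k,1}^n$ and $\rho_{k,2}^n$ are simple. We denote by $\vartheta_k$ the sine of the angle between their eigenfunctions, and by $P_{k,1},P_{k,2}$ their Riesz projections. Since each projection fixes one of these eigenfunctions and annihilates the other,
$$\|P_{k,j}\|\ge1/\vartheta_k.\tag{23}$$

**Lemma 3.** *If $k$ is large and $\gamma_k\ne0$, then*
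$$\frac{|\gamma_k|}{c\,\|C(\rho_{k,1})\|}-c|\gamma_k|\le\vartheta_k\le\frac{c\,|\gamma_k|}{\|C(\rho_{k,1})\|}.$$

Proof. Let $v_1,v_2$ be unit vectors with $C(\rho_{k,j})v_j=u_jv_j$, and put $M=C(\rho_{k,1})-u_1I$. As $\operatorname{tr}M=-2u_1$ and $u_1$ is an eigenvalue of $C(\rho_{k,1})$, we have $\|M\|\asymp\|C(\rho_{k,1})\|$.

Since $C=C_0(\infty)+O(1/k)$ on $\Gamma_k$, Cauchy's inequality gives $C(\rho_{k,1})-C(\rho_{k,2})=O(|\gamma_k|/k)$. Hence
$$Mv_1=0,\qquad Mv_2=(u_2-u_1)v_2+O(|\gamma_k|/k).$$
The first equality implies $|Mv_2|=\|M\|\sin\angle(v_1,v_2)$. The second, together with (13), implies $|Mv_2|\asymp|\gamma_k|$. Thus
$$\sin\angle(v_1,v_2)\asymp|\gamma_k|/\|C(\rho_{k,1})\|.$$

By (7), the map $E(\rho_{k,1})$ changes the sine of an angle by at most a bounded factor. Cauchy's inequality also gives $E(\rho_{k,2})v_2=E(\rho_{k,1})v_2+O(|\gamma_k|)$. Since $\|C\|$ is bounded, both estimates follow. Lemma 3 is proved.

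**Lemma 4.** *The following statements are equivalent:*

*a) $L_2(0,1)$ has a Schauder basis consisting of root functions;*

*b) $L_2(0,1)$ has a Riesz basis consisting of root functions;*

*c) there is $c>0$ such that $|\gamma_k|\ge c\|C(\rho_{k,1})\|$ for all large $k$ with $\gamma_k\ne0$.*

Proof. Since $\gamma_k\to0$, Lemma 3 shows that c) holds if and only if the numbers $\vartheta_k$ are bounded away from zero.

Assume a), and let $\gamma_k\neq0$. The projection $P_{k,1}$ is nonzero and annihilates the root functions of all other eigenvalues. So the basis contains the eigenfunction for $\rho_{k,1}^n$, and $P_{k,1}$ is the corresponding coordinate projection. The coordinate projections of a Schauder basis are uniformly bounded, and (23) gives c).

Assume c). We use Shkalikov's theorem [5] in the following form. For large $k$, let $\mathcal H_k$ be the two-dimensional span of the root functions for $\rho_{k,1}^n$ and $\rho_{k,2}^n$. Then the spaces $\mathcal H_k$, together with the finite-dimensional span of the remaining root functions, form a Riesz basis of subspaces in $L_2(0,1)$.

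If $\gamma_k\ne0$, take in $\mathcal H_k$ the two normalized eigenfunctions. If $\gamma_k=0$, take an orthonormal basis of $\mathcal H_k$ that begins with an eigenfunction. The angles within these pairs are bounded away from zero, and b) follows. Finally, b) implies a). Lemma 4 is proved.

**Lemma 5.** *Let $n\ge4$ be even. For every $s$, each of the four types contains conditions that are not strongly regular. In particular, the conditions*
$$\begin{gathered}y^{(2j)}(0)=0\quad(0\le j<n/2),\qquad y^{(2j)}(1)=0\quad(1\le j<n/2),\\ y'(1)-\frac{y'(0)}{\sin(\pi/n)}=h\,y(1)\end{gathered}\tag{24}$$
*are regular and have $(a,b)=(0,1)$ for every $h\ne0$.*

Proof. Substitute (4) into (24). As $\omega$ runs through $\Omega_+$ or $\Omega_-$, the number $\omega^2$ runs through all roots of unity of degree $n/2$.

The first group of conditions therefore gives $c_1=-\xi_{-1}$, and $c_\omega=0$ for the other $\omega\in\Omega_+$. The second group gives $c_\omega=\xi_1+c_{-1}$ for nonreal $\omega\in\Omega_-$. The sum of these nonreal $\omega$ is $-i\cot(\pi/n)$, so the last condition becomes
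$$(\eta-i)c_{-1}=-(\eta+i)\xi_1-\frac{2i\,\xi_{-1}}{\sin(\pi/n)},\qquad\eta=\cot\frac\pi n-\frac{nh}{2\rho}.$$
The system remains uniquely solvable at $\rho=\infty$, so $\Theta(\infty)$ is invertible. We also find
$$S_{12}=-1,\qquad\det S=-\frac{\eta+i}{\eta-i},\qquad(\operatorname{tr}S)^2-4\det S=\frac{4\bigl(\eta^2-\cot^2(\pi/n)\bigr)}{(\eta-i)^2}.$$
Thus the conditions are regular and $a=0$. If $h\ne0$, then $b=1$, because $\cot(\pi/n)\ne0$; this is type 2. If $h=0$, then $b=\infty$; this is type 3.

For periodic conditions $S=I$; this is type 4. Now keep the periodic conditions of orders less than $n-1$, and replace the last one by $y^{(n-1)}(0)-y^{(n-1)}(1)=y^{(n-2)}(0)$. Substitution of (4) gives
$$c_1-\xi_1=c_{-1}-\xi_{-1}=\frac{\xi_1+\xi_{-1}}{in\rho}\bigl(1+O(1/\rho)\bigr).$$
Hence $(a,b)=(1,2)$; this is type 1. Lemma 5 is proved.

Our main result is the following classification.

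**Theorem 3.** *Let conditions (2) be regular, let $1\le r<\infty$, and put $\mathcal P=(L_r(0,1))^{\nu+1}$. Let $Q$ be the set of those $p\in\mathcal P$ for which problem (1), (2) has a Riesz basis of root functions in $L_2(0,1)$. For $p\in\mathcal P\setminus Q$, the root functions do not form even a Schauder basis. Moreover:*

*1) For type 1, $Q=\mathcal P$, and the spectrum is always asymptotically simple.*

*2) For type 2, $Q$ is empty. The spectrum is always asymptotically simple, and $\|P_{k,j}\|\ge ck^{b/2-a}$ for large $k$.*

*3) For type 3, $p\in Q$ if and only if the spectrum is asymptotically multiple.*

*4) For type 4, $p\in Q$ if and only if condition c) of Lemma 4 holds.*

*For types 3 and 4, the coefficients with asymptotically multiple spectrum belong to $Q$ and are dense in $\mathcal P$, while $Q$ is of the first category. More precisely, given any positive numbers $M_k\to\infty$, for all $p$ in a dense $G_\delta$ subset of $\mathcal P$ there are infinitely many $k$ with $\gamma_k\ne0$ and $\|P_{k,1}\|>M_k$.*

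Proof. The case $b=0$ is the classical theorem of [2–4]. Let $b\ge1$. The assertion about Schauder bases and assertion 4) are contained in Lemma 4.

For types 1 and 2, relations (14) and (17) show that $\gamma_k\ne0$ for large $k$ and that
$$|\gamma_k|/\|C(\rho_{k,1})\|\asymp k^{a-b/2}.$$
The exponent is zero for type 1 and negative for type 2. So Lemmas 3 and 4, together with (23), give 1) and 2).

For type 3, relations (15) and (17) give
$$|\gamma_k|/\|C(\rho_{k,1})\|=O\bigl(k^{(a-s)/2}\mu_k^{1/2}\bigr)\to0.$$
Hence condition c) holds if and only if $\gamma_k=0$ for all large $k$. This proves 3).

Now let the type be 3 or 4. An asymptotically multiple spectrum satisfies c), so the corresponding coefficients belong to $Q$. Take any $p\in\mathcal P$. After an arbitrarily small change in $L_r$, we may assume that $p_\nu\in C^1[0,1]$. Then $\mu_k=O(1/k)$, and Theorem 2 applies with the exponent $\sigma$ conjugate to $\max(r,2)$. The choice $\gamma_k^*=0$ gives coefficients with asymptotically multiple spectrum arbitrarily close to $p$.

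The choice $\gamma_k^*=e^{-k}/(1+M_k)$ is also admissible. By (19) and Lemma 3, it gives coefficients arbitrarily close to $p$ such that, for all large $k$,
$$\gamma_k\ne0,\qquad\vartheta_k\le ck^{s+1}\frac{e^{-k}}{1+M_k}<\frac1{M_k}.$$

Let $\mathcal G_l$ be the set of those $p\in\mathcal P$ for which, for some $k>l$, the interior of $\Gamma_k$ contains two points whose $n$th powers are distinct simple eigenvalues, the sine of the angle between the eigenfunctions being less than $1/M_k$. We have just shown that $\mathcal G_l$ is dense. It is open, because simple eigenvalues and their eigenspaces depend continuously on the coefficients in $L_1$.

By Baire's theorem, $\bigcap_l\mathcal G_l$ is a dense $G_\delta$ set. By (23), on this set $\|P_{k,1}\|>M_k$ for infinitely many $k$. Since the coordinate projections of a basis are bounded, this set is disjoint from $Q$. Theorem 3 is proved.

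For $s=1$, type 1 consists of the pairs $(a,b)=(0,0)$ and $(1,2)$, and type 2 is the case $b=1$. This gives the classification announced at the beginning. For example, by Lemma 5 the conditions
$$y(0)=y''(0)=y''(1)=0,\qquad y'(1)=\sqrt2\,y'(0)+y(1)$$
are regular, yet for no summable $p_0,p_1,p_2$ do the root functions of $y^{(4)}+p_2y''+p_1y'+p_0y$ form a basis under these conditions.

For $n=2$, assertions 1) and 3) were obtained in [9]. The density in $L_2$ of potentials with asymptotically multiple spectrum was obtained in [10] for type 3 and in [19] for type 4.

&nbsp;
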